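# A tangent-plane proof of the sharp PAC-Bayesian bound for exponential weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalalyan and Tsybakov (2008) proved a sharp PAC-Bayesian risk bound for exponential weights in fixed-design regression. We derive it, with the same constants, from one convex function that vanishes at the origin. A tangent plane gives their Theorem 1 and a chord gives their Theorem 2. We also show that their third bound, for general symmetric noise, is false as stated, and use the same tangent plane to prove a replacement.

## 1. The theorem

We observe $Y_i=f(x_i)+\xi_i$, $i=1,\dots,n$, where the $x_i$ are fixed and the $\xi_i$ are i.i.d. with mean zero. We identify a function with the vector of its values at the $x_i$. We write $|\cdot|$ for the Euclidean norm and $\|v\|_n^2=|v|^2/n$.

Given a measurable family $(f_\lambda)_{\lambda\in\Lambda}$, a probability measure $\pi$ on $\Lambda$ and $\beta>0$, the exponentially weighted aggregate is
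$$
\hat f=\int f_\lambda\,\rho(d\lambda),\qquad \rho(d\lambda)\propto e^{-|Y-f_\lambda|^2/\beta}\,\pi(d\lambda).
$$

The hypotheses of [DT08] are the following.

**(A)** For some $G<\infty$, we have $\mathbb E[\xi_1\mathbf 1\{\xi_1>s\}]\,ds\le G\,\mathbb P(\xi_1\in ds)$ as measures on $\mathbb R$. In the notation of [DT08], $G=\|g_\xi\|_\infty$. For $\mathcal N(0,\sigma^2)$ errors, $G=\sigma^2$.

**(B)** There are i.i.d. variables $\zeta_1,\dots,\zeta_n$, independent of $\xi$, such that $\xi_1+\zeta_1$ has the law of $(1+1/n)\xi_1$.

**(C)** For probability measures $\mu$ such that $f_\mu=\int f_\lambda\,\mu(d\lambda)$ exists, put
$$
\psi(\mu,\mu')=\mathbb E\exp\Big\{\frac{\|f_{\mu'}-f\|_n^2-\|f_\mu-f\|_n^2+2\zeta\cdot(f_\mu-f_{\mu'})}{\beta}\Big\}.
$$
There is a real-valued $\Psi\ge\psi$, concave in its first argument, with $\Psi(\mu,\mu)=1$.

**Theorem 1** ([DT08, Theorems 1 and 2]). *Suppose that either*

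*(i) (A) holds, $\beta\ge4G$ and $N=n$; or*

*(ii) (B) and (C) hold and $N=n+1$.*

*Then, for every probability measure $p$ on $\Lambda$,*
$$
\mathbb E\|\hat f-f\|_n^2\le\int\|f_\lambda-f\|_n^2\,p(d\lambda)+\frac{\beta\,\mathcal K(p,\pi)}{N},\tag{1}
$$
*where $\mathcal K$ is the Kullback–Leibler divergence.*

The original statements also impose integrability conditions on $\pi$ and continuity of $\Psi$. We need neither.

### Earlier proofs

The shortest proof of (i) known to me is the argument of Leung and Barron [LB06], which builds on George [G86]. It was extended to (A) in [DT08] and remains the standard route [D20, MVZ23]. It has five steps:

1. Construct an unbiased estimate of the risk by integration by parts.
2. Differentiate the weights to express the divergence of $\hat f$ as a posterior variance.
3. Cancel that variance using a bias–variance decomposition of $|Y-\hat f|^2$.
4. Rewrite the posterior average of the loss in terms of $\mathcal K(\rho,\pi)$, and discard this entropy.
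5. Apply the Donsker–Varadhan inequality.

Dalalyan's simplified proof [D22] keeps steps 3–5. It replaces steps 1–2 by a family of couplings $\xi+\zeta\sim(1+\alpha)\xi$, a conditional Bernstein bound and a limit $\alpha\to0$. Its hypotheses differ from both (i) and (ii). For (ii) I know only the original argument, which splits the risk into two logarithmic integrals and bounds them separately.

### What is new

We treat the log-partition function as a **jointly convex function of the noise and a time variable**. Steps 1–4 are then replaced by one tangent-plane inequality and one application of Fubini's theorem, which only rewrites (A) in weak form. The proof of (i) uses no risk estimate, posterior variance, posterior entropy or coupling.

Expanded in posterior moments, the tangent-plane inequality is the pointwise bound behind [LB06]. The gain is that it no longer has to be computed.

The same function proves (ii). There we keep the dummy randomization of [DT08], and their Hölder step becomes a chord inequality. Moving one point in the proof of (i) gives the localized bound of [MVZ23].

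Section 2 is the complete proof of Theorem 1. Section 3 deduces the sparsity inequalities. Section 4 contains the counterexample and the replacement bound, both new as far as I know.

The identities for $F$ used below are classical: they are Tweedie's formula and the Hopf–Cole transform. For convexity and Hamilton–Jacobi equations in the study of limiting free energies, see [DM23].

## 2. Proof of Theorem 1

### 2.1. The convex function

Put $c=\sqrt{2/\beta}$ and
$$
h_\lambda=c(f_\lambda-f),\qquad \hat h=c(\hat f-f),\qquad \eta=c\,\xi .
$$
For $t\ge 0$ and $z\in\mathbb R^n$ define
$$
F(t,z)=\log\int e^{\,h_\lambda\cdot z-t|h_\lambda|^2/2}\,\pi(d\lambda).
$$
Then $\rho(d\lambda)=e^{\,h_\lambda\cdot\eta-|h_\lambda|^2/2-F(1,\eta)}\pi(d\lambda)$. We shall prove that
$$
\frac t2\,\mathbb E|\hat h|^2\le-F(t,0)\qquad\text{for }t=N/n.\tag{2}
$$
This implies (1). Indeed, Jensen's inequality under $p$ gives $-F(t,0)\le\frac t2\int|h_\lambda|^2\,dp+\mathcal K(p,\pi)$, and it remains to multiply by $\beta/N$.

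As in [DT12], we may assume that $h_\lambda$ is bounded. Otherwise, condition $\pi$ on $\{|h_\lambda|\le R\}$ and let $R\to\infty$. Both $F(t,0)$ and, for each fixed $\eta$, the vector $\hat h$ converge, because their defining integrands are bounded in $\lambda$. Fatou's lemma then preserves (2).

Now $F$ is smooth on $\mathbb R\times\mathbb R^n$ with bounded first and second derivatives. It is **convex**, by Hölder's inequality, because the exponent is linear in $(t,z)$. With $\nabla$ and $\Delta$ acting on $z$, we have
$$
F(0,0)=0,\qquad \hat h=\nabla F(1,\eta),\qquad \mathbb EF(t,t\eta)\ge F(t,0).\tag{3}
$$
The last relation is Jensen's inequality.

### 2.2. Case (i): a tangent plane

Each function $e^{h\cdot z-t|h|^2/2}$ is annihilated by $\partial_t+\frac12\Delta$, and hence so is $e^F$. This means that
$$
-\partial_tF=\tfrac12|\nabla F|^2+\tfrac12\Delta F .
$$
The tangent plane to $F$ at $(1,z)$ lies below $F$ at the origin, so $F-\partial_tF-z\cdot\nabla F\le0$ at $(1,z)$. Therefore
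$$
\tfrac12|\nabla F|^2+F\;\le\; z\cdot\nabla F-\tfrac12\Delta F\qquad\text{at every point }(1,z).\tag{4}
$$
Put $z=\eta$. By (3), the left side has mean at least $\frac12\mathbb E|\hat h|^2+F(1,0)$. It remains to see that the right side has mean at most $0$.

Fix all errors except $\xi_i$, and write $\partial_iF(1,\eta)=v(\xi_i)$. The function $v$ is bounded, and it is nondecreasing by convexity. Since $v(y)=v(-\infty)+\int v'(s)\mathbf 1\{y>s\}\,ds$, Fubini's theorem and (A) give
$$
\mathbb E[\xi_iv(\xi_i)]=\int v'(s)\,\mathbb E[\xi_i\mathbf 1\{\xi_i>s\}]\,ds\le G\,\mathbb E v'(\xi_i).\tag{5}
$$
Thus $\mathbb E[\eta_i\partial_iF]\le c^2G\,\mathbb E\,\partial_i^2F\le\frac12\mathbb E\,\partial_i^2F$. Summing over $i$ proves (2). ∎

### 2.3. Case (ii): a chord

We use (C) only through the inequality
$$
\int\psi(\delta_\lambda,\rho)\,\rho(d\lambda)\le1 .\tag{6}
$$
For finitely supported $\rho$ this is immediate: by concavity, the left side is at most $\Psi(\rho,\rho)=1$. The general case is reduced to this one below.

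Put $t=1+1/n$ and $\omega=c\zeta$. By (B), $\omega$ is centered and independent of $\eta$, and $\eta+\omega$ has the law of $t\eta$. Let
$$
W=F(t,\eta+\omega)-F(1,\eta)-\hat h\cdot\omega+\frac{|\hat h|^2}{2n}.
$$
By the formula for $\rho$,
$$
e^W=\int\exp\Big\{(h_\lambda-\hat h)\cdot\omega+\frac{|\hat h|^2-|h_\lambda|^2}{2n}\Big\}\rho(d\lambda).
$$
So (6) says exactly that $\mathbb E[e^W\mid\xi]\le1$, and hence $\mathbb EW\le0$.

Convexity along the segment from $(0,0)$ to $(t,t\eta)$ gives $F(1,\eta)\le F(t,t\eta)/t$. Together with $\mathbb EW\le0$ and (3), this yields
$$
\frac{\mathbb E|\hat h|^2}{2n}\le\mathbb EF(1,\eta)-\mathbb EF(t,t\eta)\le-\frac{\mathbb EF(t,t\eta)}{n+1}\le-\frac{F(t,0)}{n+1},
$$
which is (2).

*Proof of (6) for general $\rho$.* The mean of an integrable $\mathbb R^d$-valued function is a finite convex combination of its values. (Otherwise all its values lie on one side of a hyperplane through the mean, hence almost surely on that hyperplane. Discard the null set and induct on $d$.)

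Apply this to $\lambda\mapsto(h_\lambda,\min\{k,\psi(\delta_\lambda,\rho)\})$. We get a finitely supported $\nu$ under which this function has the same mean as under $\rho$. In particular $f_\nu=f_\rho$, so $\psi(\cdot,\nu)=\psi(\cdot,\rho)$ and
$$
\int\min\{k,\psi(\delta_\lambda,\rho)\}\,d\rho\le\int\psi(\delta_\lambda,\nu)\,d\nu\le1 .
$$
Let $k\to\infty$. ∎

**Remark (localization).** In case (i), put $r=4G/\beta$ and evaluate the tangent plane at $(1-r,0)$ instead of $(0,0)$. The same lines give
$$
\frac r2\,\mathbb E|\hat h|^2\le F(1-r,0)-F(1,0).
$$
For $\beta=8G$, convexity bounds the right side by $-\frac12\partial_tF(\frac12,0)$. Hence
$$
\mathbb E\|\hat f-f\|_n^2\le\int\|f_\lambda-f\|_n^2\,d\tilde\pi,\qquad d\tilde\pi\propto e^{-|f_\lambda-f|^2/(16G)}d\pi .
$$
For Gaussian errors this is [MVZ23, Theorem 1].

## 3. The sparsity oracle inequality

For completeness we deduce the main application in [DT08]. The argument is theirs, slightly shortened by conditioning on a cube instead of a ball.

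Let $f_\lambda=\sum_{j=1}^M\lambda_j\phi_j$ and $T=\sum_j\|\phi_j\|_n^2$. For $\tau>0$, consider the probability density
$$
q(\lambda)=\prod_{j=1}^M\frac{3}{2\tau}\Big(1+\frac{|\lambda_j|}{\tau}\Big)^{-4}.
$$
Let $\pi$ be this law conditioned on $\{|\lambda|\le L_0\}$, where $0<L_0\le\infty$.

**Corollary 2.** *Let $0<\delta<1$, and suppose that $\ell:=\delta L_0/\sqrt M\ge\tau$ and $|\lambda^*|\le(1-\delta)L_0$. Any estimator satisfying (1) with $N=n$ satisfies*
$$
\mathbb E\|\hat f-f\|_n^2\le\|f_{\lambda^*}-f\|_n^2+\frac{4\beta}n\sum_{j}\log\Big(1+\frac{|\lambda_j^*|}\tau\Big)+\tau^2T+\frac{2\beta M\tau^3}{n\ell^3}.
$$

*Proof.* The cube $[-\ell,\ell]^M$ has $q$-mass
$$
\kappa=\big(1-(1+\ell/\tau)^{-3}\big)^M\ge e^{-2M\tau^3/\ell^3}.
$$
Let $w$ have law $q$ conditioned on this cube, and let $p$ be the law of $\lambda^*+w$. Note that $|\lambda^*+w|\le L_0$. The $w_j$ are independent and centered, with variance at most $\tau^2$, so
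$$
\int\|f_\lambda-f\|_n^2\,dp\le\|f_{\lambda^*}-f\|_n^2+\tau^2T.
$$
Since $1+|x+y|\le(1+|x|)(1+|y|)$, we have $dp/d\pi\le\kappa^{-1}\prod_j(1+|\lambda_j^*|/\tau)^4$. Insert both bounds in (1). ∎

This contains [DT08, Theorem 5]. Now take Gaussian errors, $\beta\ge4\sigma^2$, $L_0=\infty$, $T>0$ and $\tau=\sigma/\sqrt{nT}$. If $\lambda^*$ has $s$ nonzero entries, concavity of the logarithm and $\log(1+x)\le1+\log_+x$ give [DT08, Theorem 6]:
$$
\mathbb E\|\hat f-f\|_n^2\le\|f_{\lambda^*}-f\|_n^2+\frac{4\beta s}{n}\Big(1+\log_+\frac{\sqrt{nT}\,|\lambda^*|_1}{s\sigma}\Big)+\frac{\sigma^2}n .
$$

## 4. General noise

Theorem 4 of [DT08] states a third bound, for symmetric errors. For Rademacher errors it asserts (1) with $N=n+1$ whenever
$$
\beta\ge4(1+1/n)+2\sup_\lambda\|f_\lambda-f\|_n^2 .
$$
Dalalyan [D20] pointed out that Lemma 3 of [DT08], on which the proof rests, is wrong. He left open whether (1) extends to discrete noise and unbounded families. The following example shows that it does not, and that the statement itself is false.

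**Counterexample.** Let the errors be Rademacher and $f=0$. Let $\pi$ be uniform on $f_1=(k+1)e_1$ and $f_2=-ke_1$, where $e_1$ is the first basis vector. Fix any $\beta>0$ and let $k\to\infty$.

If $\xi_1=1$, the weight of $f_2$ is at most $e^{-(2k+1)/\beta}$. If $\xi_1=-1$, the weight of $f_1$ is at most $e^{-(6k+3)/\beta}$. Hence
$$
\mathbb E|\hat f-f|^2=\tfrac12(k+1)^2+\tfrac12k^2+o(1)=k^2+k+\tfrac12+o(1),
$$
and this quantity does not depend on $n$. But (1) with $p=\delta_2$ would bound it by $k^2+\beta\log2$. Taking $\beta=10$, $k$ large and $n\ge(k+1)^2$ contradicts Theorem 4 and Corollary 1 of [DT08].

Under a coordinatewise bound on the family, inequality (4) handles any noise of finite variance, symmetric or not.

**Theorem 3.** *Suppose that $\mathbb E\xi_1^2=\sigma^2<\infty$ and $|f_\lambda(x_i)-f_{\lambda'}(x_i)|\le D$ for all $i,\lambda,\lambda'$. Let $b\ge0$ and $\varepsilon=\mathbb E[|\xi_1|\mathbf 1\{|\xi_1|>b\}]$. If*
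$$
\beta\ge4\sigma^2+2D(b+\sigma),
$$
*then (1) holds with $N=n$ and with $2D\varepsilon$ added to its right side.*

*Proof.* Only (5) needs replacing. The quantities $v$, $v'/c$ and $v''/c^2$ are the mean, variance and third central moment, under $\rho$, of the $i$th coordinate of $h_\lambda$. That coordinate lies in an interval of length $cD$. With $\gamma=c^2D$, it follows that
$$
|v(s)-v(0)|\le cD,\qquad |v''|\le\gamma v' .
$$
The second bound is a self-concordance property of the kind used in [B10]. Integrating it gives $e^{-\gamma|s|}v'(0)\le v'(s)\le e^{\gamma|s|}v'(0)$. Splitting according to whether $|\xi_i|\le b$, we obtain
$$
\mathbb E[\xi_iv(\xi_i)]=\mathbb E[\xi_i(v(\xi_i)-v(0))]\le\sigma^2e^{\gamma b}v'(0)+cD\varepsilon .
$$
Jensen's inequality gives $\mathbb Ev'(\xi_i)\ge e^{-\gamma\sigma}v'(0)$. The condition on $\beta$ gives
$$
4\sigma^2/\beta\le1-\gamma(b+\sigma)\le e^{-\gamma(b+\sigma)}.
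$$
Therefore $\mathbb E[\xi_iv(\xi_i)]\le\frac\beta4\mathbb Ev'(\xi_i)+cD\varepsilon$. The right side of (4) now has mean at most $nc^2D\varepsilon$, which becomes $2D\varepsilon$ after multiplication by $\beta/n$. ∎

For errors bounded by $b$ the extra term vanishes. That case is also treated in [D22], with a different threshold for $\beta$.

Theorem 3 also restores Corollary 3 of [DT08], which was derived from the false bound. That corollary assumes $\sup_\lambda\|f_\lambda-f\|_\infty\le L$, a moment bound $\mathbb E|\xi_1|^s\le B$ with $s\ge2$, and $\beta$ at least a constant multiple of $n^{2/(s+2)}$. It claims an extra term $O(n^{-s/(s+2)})$.

For large $n$, take $D=2L$ and $b=\beta/(4D)$. Then
$$
2D\varepsilon\le2DB\,b^{1-s}=O\big(n^{-2(s-1)/(s+2)}\big)=O\big(n^{-s/(s+2)}\big).
$$
Replacing $N=n$ by $n+1$ costs at most $L^2/n$, because the risk never exceeds $L^2$, so only measures $p$ with $\beta\mathcal K(p,\pi)/(n+1)\le L^2$ matter. The same bound $L^2$ on the risk covers the finitely many remaining $n$.
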